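\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\bm{\Sigma}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\es}{\varepsilon_{\text{sec}}}

\begin{document}
\title{Composable security of continuous variable quantum key distribution against coherent attacks:\\ Trusted receivers and the optimal finite-size correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Continuous variable (CV) quantum key distribution (QKD) with Gaussian-modulated coherent states has simple asymptotic rates, but its finite-size security against coherent attacks has relied on costly de Finetti reductions. Here we give a direct proof for the heterodyne protocol with reverse reconciliation. It yields an explicit composable key length for any block size $N$, with no energy test, symmetrization or sacrifice of data. It covers untrusted and trusted receivers, finite constellations, digitized outcomes and fading. The correction to the asymptotic rate is $\sqrt{2\mathcal{V}\ln(1/\varepsilon)/N}$ nats per use, where $\mathcal{V}$ is an explicit variance. A converse shows that $\mathcal{V}$ is optimal in the limit of small $\varepsilon$, even against collective Gaussian attacks alone. At the operating point of the best previous proof, the leading correction is reduced by a factor of about $4$ for variable-length keys and $2.4$ for fixed-length keys.
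\end{abstract}
\maketitle

\section{Introduction}

Gaussian-modulated coherent-state protocols~\cite{GG02,noswitch,RMP} are the standard form of continuous variable (CV) quantum key distribution (QKD). Their asymptotic rates follow from the optimality of Gaussian attacks~\cite{Opt}. A real system, however, exchanges a finite number $N$ of signals and must be composably secure~\cite{PR} against coherent attacks, where the eavesdropper (Eve) acts jointly on the whole block.

Pirandola~\cite{Pir} developed a composable framework with three levels of trust for the receiver, later refined in Ref.~\cite{PP}. There, the rate is first derived for collective Gaussian attacks, with separate penalties for parameter estimation and for the asymptotic equipartition property (AEP). For heterodyne detection it is then lifted to coherent attacks by the Gaussian de Finetti reduction~\cite{Lev17}. This needs an energy test and a random rotation of the data, and it multiplies the security parameter by a factor of order $N^{4}$. Very recently, Leverrier~\cite{Lev26} removed the rotation. His proof, which is the state of the art, retains the de Finetti reduction, assumes ideal modulation and detection, and has a correction of order $\sqrt{\ln N/N}$.

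A different line of work weights a R\'{e}nyi entropy by a function of the observed data and exploits its additivity~\cite{ZFK,AHT,AT,FKRV}. It has recently given proofs for discrete-modulated CV-QKD, whose rates come from a numerical optimization after a dimension reduction~\cite{Kamin,Navarro}. Second-order rates have also been studied for independent and identically distributed states~\cite{TH,Khatri}.

In this work, we solve the weighted R\'{e}nyi problem exactly for the Gaussian heterodyne protocol. Security against coherent attacks reduces to one operator inequality for a single use of the channel, and this in turn to an equation between $2\times2$ matrices. The outcome is the key length in Eq.~(\ref{key}), valid for every $N$ and for all the trust levels of Ref.~\cite{Pir}. Its correction is of order $N^{-1/2}$, with no logarithm and no dependence on the alphabet size. We then prove that the coefficient of this correction is optimal for small $\varepsilon$.

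Several ingredients are borrowed. Estimation after error correction is from Ref.~\cite{Lev15}, and a single quadratic statistic tangent to the Holevo bound appears in Ref.~\cite{Lev26}. Weighted R\'{e}nyi entropies are due to Zhang, Fu and Knill~\cite{ZFK} and to Van Himbeeck and Brown (see Ref.~\cite[Sec.~6.2]{AHT}). The new elements are the exact Gaussian solution, its extension to finite precision, and the converse.

Sec.~\ref{S2} derives the key length. Sec.~\ref{S3} computes its finite-size correction, proves the converse and compares with previous rates. Sec.~\ref{S4} treats fading, and Sec.~\ref{S5} concludes.

\section{Composable security against coherent attacks}\label{S2}

\subsection{Description of the protocol}

Entropies are in nats and string lengths in bits, unless stated otherwise. We write $g_v(z)=e^{-|z|^2/v}/(\pi v)$ for $z\in\mathbb{C}$.

Alice draws $x_1,\ldots,x_N\in\mathbb{C}$ independently from a distribution $p$ and sends the coherent states $|\gamma x_i\rangle$, where $0<\gamma<1$ is a fixed scale. Ideal Gaussian modulation with $\bar n_T$ mean photons corresponds to $p=g_{\bar n_T+1}$ and $\gamma^2=\gamma_0^2:=\bar n_T/(\bar n_T+1)$. We also allow any $p$ on a finite subset of the square lattice $\delta\mathbb{Z}[i]$.

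Eve applies an arbitrary isometry to the $N$ modes and keeps a system $E$. Bob measures each mode with the operators
\begin{equation}
\Theta_y=\pi^{-1}D(y)\rho_\nu D(y)^\dagger ,
\end{equation}
where $D(y)$ is a displacement and $\rho_\nu$ is a thermal state with $\nu\ge0$ photons. This is heterodyne detection with trusted noise $\nu$. He rounds $y_i$ to the nearest point $l_i$ of $\Delta\mathbb{Z}[i]$. His converter has a finite range and he aborts on overflow; the size of this range does not enter our bound.

The parties run any error correction, after which Alice holds a guess $\hat l$ of the string $l$. They compare hashes, so that a wrong guess is accepted with probability at most $\varepsilon_{\text{cor}}$. Alice computes a key length $\ell$ from $(x,\hat l)$ and announces it, with $\ell=0$ meaning abort. The entire discussion, including this announcement, is a word $c$ of a prefix-free binary code, of length $|c|$. Random seeds that are independent of the data are public and are not counted.

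Finally, they compress their strings to $\ell$ bits with a random hash function of collision probability $2^{-\ell}$. The protocol is $\varepsilon$-secure if its output is within trace distance $\varepsilon$ of the state where the keys are replaced by equal, uniform and independent keys of the announced length~\cite{PR}.

\subsection{Trust levels and reference state}

Let the expected link have transmissivity $\eta_{\text{ch}}$ and background $\bar n_B$, and let the receiver have efficiency $\eta_{\text{eff}}$ and extra noise $\bar n_{\text{ex}}$. Each trust level of Ref.~\cite{Pir} amounts to an untrusted channel, with transmissivity $\eta$ and $\bar n_0$ added photons, followed by $\Theta_y$. See Table~\ref{T1}. In the last row Bob divides his outcome by $\sqrt{\eta_{\text{eff}}}$, which turns trusted loss into trusted noise (cf.\ Ref.~\cite{Yamano}). Only a calibrated noise floor may be included in $\nu$. Any remainder is attributed to Eve.

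\begin{table}[t]
\begin{tabular}{|l|c|c|c|}\hline
Trusted & $\eta$ & $\bar n_0$ & $\nu$\\\hline\hline
Nothing & $\eta_{\text{ch}}\eta_{\text{eff}}$ & $\eta_{\text{eff}}\bar n_B+\bar n_{\text{ex}}$ & $0$\\\hline
Noise & $\eta_{\text{ch}}\eta_{\text{eff}}$ & $\eta_{\text{eff}}\bar n_B$ & $\bar n_{\text{ex}}$\\\hline
Noise and loss & $\eta_{\text{ch}}$ & $\bar n_B$ & $(1+\bar n_{\text{ex}})/\eta_{\text{eff}}-1$\\\hline
\end{tabular}
\caption{Parameters for the scenarios Eve~(3), Eve~(2) and Eve~(1) of Ref.~\cite{Pir}, from top to bottom.}\label{T1}
\end{table}

In the entanglement-based picture, Alice keeps a mode $a$ and Bob receives a mode $b$. Set $\xi=(a^\dagger,b)^T$ and $\bJ=\mathrm{diag}(-1,1)$, and define the covariance matrix (CM) by $V_{jk}=\frac12\langle\{\xi_j,\xi_k^\dagger\}\rangle$. The expected channel produces the zero-mean Gaussian state $P$ with
\begin{equation}
\bV=\begin{pmatrix}\bar n_T+\frac12&\sqrt{\eta\bar n_T(\bar n_T+1)}\\ \sqrt{\eta\bar n_T(\bar n_T+1)}&\eta\bar n_T+\bar n_0+\frac12\end{pmatrix}.
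\end{equation}
We take $0<\eta<1$ and $\bar n_T,\bar n_0>0$, so that $P$ is faithful. This \emph{reference state} is a design choice and implies no assumption on Eve.

On the reference channel with ideal modulation, the data $\zeta=(x,y)^T$ have covariance $\bS=\bV+\mathrm{diag}(\frac12,\frac12+\nu)$. Let $\chi$ be Eve's Holevo information on $y$, $I$ the mutual information of $x$ and $y$, and $\beta$ the reconciliation efficiency. Bob's conditional differential entropy and the asymptotic rate are
\begin{equation}
h=\ln(\pi e\Sigma_{22})-\chi,\qquad R_{\text{asy}}=\frac{\beta I-\chi}{\ln2}.
\end{equation}

\subsection{From a single use to the whole block}

Fix $0<s\le1/2$ and set $u=1-s$, $\alpha=1/u$. Let $P$ be any faithful state and $\{K_l\}$ a finite family of bounded positive operators. Suppose that $B_l:=P^{u/2}K_lP^{u/2}$ satisfy
\begin{equation}
\sum_lB_l^{\alpha}\le\Gamma P. \label{cert}
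\end{equation}
We claim that \emph{every} state $\rho$ then satisfies
\begin{equation}
\sum_l\Tr\big(\rho^{u/2}K_l\,\rho^{u/2}\big)^{\alpha}\le\Gamma. \label{schur}
\end{equation}
Condition~(\ref{cert}) is preserved by tensor products. Checking it for one use therefore gives Eq.~(\ref{schur}), with $\Gamma^N$, for arbitrarily entangled states of $N$ uses. This is a noncommutative Schur test, related to the multiplicativity of Schatten norms of completely positive maps~\cite{DJKR}.

To prove the claim, we use the data-processing inequality for the sandwiched R\'{e}nyi divergence~\cite{DPI}. It states that $Q(X\|X'):=\Tr(X'^{-s/2}XX'^{-s/2})^{\alpha}$, for positive trace-class operators on a separable Hilbert space, does not increase under channels. Rescale so that $\Gamma=1$. By Eq.~(\ref{cert}), the operators $L_l=B_l^{\alpha/2}P^{-1/2}$ have bounded extensions with $\sum_lL_l^\dagger L_l\le1$. Adding one more operator, we complete $X\mapsto\bigoplus_lL_lXL_l^\dagger$ to a channel.

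Let $Y\ge0$ be supported on finitely many eigenvectors of $P$, and put $X=P^{s/2}YP^{s/2}$, so that $Q(X\|P)=\Tr Y^\alpha$. We have $L_lPL_l^\dagger=B_l^\alpha$ and, since $\alpha u=1$,
\begin{equation}
B_l^{-\alpha s/2}L_lXL_l^\dagger B_l^{-\alpha s/2}=B_l^{1/2}P^{-u/2}YP^{-u/2}B_l^{1/2}.
\end{equation}
The right-hand side has the same nonzero spectrum as $K_l^{1/2}YK_l^{1/2}$. Data processing thus gives $\sum_l\Tr(K_l^{1/2}YK_l^{1/2})^\alpha\le\Tr Y^\alpha$. Both sides are continuous in the Schatten $\alpha$-norm, so we may take $Y=\rho^u$. This proves Eq.~(\ref{schur}).

Now let $\psi_{ABE}$ be a pure state with marginals $\rho_{AB}$ and $\sigma_E$. For a family $\Omega=\{\Omega_l\}$ of positive operators on $E$, define
\begin{equation}
\|\Omega\|:=\Big[\sum_l\Tr\big(\sigma^{-s/2}\Omega_l\sigma^{-s/2}\big)^\alpha\Big]^{u}.
\end{equation}
This obeys the triangle inequality and is monotone in each $\Omega_l$. If $\Omega_l=\Tr_{AB}(K_l\psi)$, the Schmidt decomposition shows that $\sigma^{-s/2}\Omega_l\sigma^{-s/2}$ is a transposed copy of $\rho^{u/2}K_l\rho^{u/2}$. Hence
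\begin{equation}
\big\|\{\Tr_{AB}(K_l\psi)\}\big\|\le\Gamma^{u}. \label{eve}
\end{equation}

\subsection{Gaussian solution}

For a real symmetric matrix $\bF$ with $F_{11}>0$, consider the weight $w(x,y)=\exp(w_0-\zeta^\dagger\bF\zeta)$ and the operators
\begin{equation}
M_y=\int\frac{d^2x}{\pi}\,w(x,y)|x^*\rangle\langle x^*|,\quad K_y=M_y\otimes\Theta_y .
\end{equation}
With $P$ the reference state, we will choose $w_0$ and $\bF$ so that
\begin{equation}
\int d^2y\,B_y^{\alpha}=P,\qquad B_y=P^{u/2}K_yP^{u/2}. \label{fixed}
\end{equation}

We need some standard Gaussian calculus~\cite{BB}. Take a Gaussian state $\rho$ with mean $\bar\xi$, a real CM, and no correlations of the form $\langle\xi_j\xi_k\rangle$ about the mean. Its normal modes are thermal, with $m_1$ and $m_2$ photons. The identity $b\,z^{b^\dagger b}=z^{b^\dagger b}zb$ gives
\begin{equation}
(\xi-\bar\xi)\rho=\rho\,\bT(\xi-\bar\xi), \label{twine}
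\end{equation}
where $\bT$ has eigenvalues $1+1/m_1$ and $m_2/(1+m_2)$, and the CM equals
\begin{equation}
\mathcal{C}(\bT):=(1-\bT)^{-1}\bJ-\bJ/2 .
\end{equation}
The power $\rho^t$ is a multiple of the Gaussian state with the same mean and matrix $\bT^t$. Its trace is
\begin{equation}
Z_t(\bT)=\prod_{j=1,2}\big[(m_j+1)^t-m_j^t\big]^{-1}.
\end{equation}
Products of Gaussian operators are Gaussian, and Eq.~(\ref{twine}) identifies their parameters.

From now on $\bT=(\bV-\bJ/2)(\bV+\bJ/2)^{-1}$ refers to $P$. We also use the invertible symmetric matrix $\tilde\bV=\bT^{1/2}(\bV+\bJ/2)$. Its entries $\Tr(P^{1/2}\xi_jP^{1/2}\xi_k^\dagger)$ are the correlations between $P$ and its purifying system.

The operator $M_y$ is a multiple of a thermal state with $1/F_{11}$ photons, displaced to $\langle a^\dagger\rangle=-F_{12}y/F_{11}$. With $\theta=\nu/(1+\nu)$, we therefore have $\xi K_y=K_y(\bT_K\xi+\mathbf{r}y)$, where
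\begin{equation}
\bT_K=\mathrm{diag}(1+F_{11},\theta),\qquad\mathbf{r}=(F_{12},1-\theta)^T .
\end{equation}
Moving $\xi$ through the three factors of $B_y$, we find that $B_y$ has matrix $\bT_B$ and mean $\bk y$, with
\begin{equation}
\bT_B=\bT^{u/2}\bT_K\bT^{u/2},\quad\bk=(1-\bT_B)^{-1}\bT^{u/2}\mathbf{r}.
\end{equation}
Its trace $\Tr(P^uK_y)$ is a Gaussian integral. Set $\bS_u=\mathcal{C}(\bT^u)+\mathrm{diag}(\frac12,\frac12+\nu)$ and assume $\bS_u^{-1}+\bF>0$. Then
\begin{equation}
\Tr B_y=\frac{e^{w_0}Z_u(\bT)\,g_{v_B}(y)}{\det(1+\bF\bS_u)},\quad v_B=[(\bS_u^{-1}+\bF)^{-1}]_{22}.
\end{equation}

Thus $B_y^\alpha$ is proportional to $g_{uv_B}(y)$ times the Gaussian state with CM $\mathcal{C}(\bT_B^\alpha)$ and mean $\bk y$. Moreover $(\int d^2y\Tr B_y^\alpha)^u=e^{w_0-\mathcal{L}}$, where
\begin{align}
\mathcal{L}(\bF,s)={}&\ln\det(1+\bF\bS_u)+s\ln(\pi v_B)-u\ln u\nonumber\\
&-\ln Z_u(\bT)-u\ln Z_\alpha(\bT_B). \label{calL}
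\end{align}
Comparing CMs and traces, Eq.~(\ref{fixed}) holds if
\begin{equation}
\mathcal{C}(\bT_B^\alpha)+uv_B\bk\bk^T=\bV,\qquad w_0=\mathcal{L}(\bF,s). \label{star}
\end{equation}

This system is triangular. Since $\mathcal{C}(\bT)-\mathcal{C}(\bT_B^\alpha)$ must have rank one, $F_{11}$ solves the scalar equation
\begin{equation}
\det(\bT-\bT_B^\alpha)=0. \label{det}
\end{equation}
The direction of $\bk$ then fixes $F_{12}$, and $v_B$ fixes $F_{22}$. For $\nu=0$ the matrix $\bT_B$ has rank one and Eq.~(\ref{det}) gives
\begin{equation}
1+F_{11}=[(\bT^u)_{11}]^{-s}\,[(\bT^{-s})_{11}]^{-u}.
\end{equation}

Let us show that an admissible solution exists for every $\nu$ and all small $s$. Eq.~(\ref{star}) is analytic near $(\bF,s)=(0,0)$. At $s=0$, its left-hand side is the CM of Eve's state after the data are reweighted by $w$. Her mean given $\zeta$ is $\tilde\bV\bS^{-1}\zeta$, so this CM is $\bV-\tilde\bV\bF\tilde\bV+O(\bF^2)$. The implicit function theorem then gives an analytic solution
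\begin{equation}
\bF(s)=s\bF_1+O(s^2).
\end{equation}

It remains to check that $F_{11}>0$. We have $\bT^{-1/2}(\bT-\bT_B^\alpha)\bT^{-1/2}=\mathrm{diag}(0,1-\theta)+O(s)$. By Eq.~(\ref{det}), the $(1,1)$ entry of this matrix vanishes at first order. With $\bT_\theta=\bT\,\mathrm{diag}(1,\theta)$, this reads
\begin{align}
(\bF_1)_{11}&=[\ln\bT-\ln\bT_\theta]_{11}\nonumber\\
&=\int_\theta^1d\theta'\int_0^\infty\frac{t\,T_{12}^2\,dt}{\det(\bT_{\theta'}+t)^2}>0 .
\end{align}
The second line follows from the resolvent formula for the logarithm and $T_{21}=-T_{12}\neq0$.

\subsection{Finite precision}

Real devices replace the integrals over $x$ and $y$ by lattice sums. Suppose that a faithful Gaussian state decomposes as $P=\int d^2y\,g_v(y)\rho_y$, where the $\rho_y$ are Gaussian with a common CM and means $\bk y$. Then, summing over any translate of $\Delta\mathbb{Z}[i]$,
\begin{equation}
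\sum_y\Delta^2g_v(y)\rho_y\le\vartheta(\varkappa/\Delta^2)\,P, \label{sample}
\end{equation}
where
\begin{equation}
\vartheta(t)=\Big(\sum_{j\in\mathbb{Z}}e^{-\pi^2tj^2}\Big)^2,\quad\varkappa=v-v^2\bk^T\tilde\bV^{-1}\bV\tilde\bV^{-1}\bk .
\end{equation}
For coherent states this is the familiar Gabor frame bound~\cite{Janssen}.

For the proof, let $W(\bz)=\exp[i(\bz^\dagger\xi+\xi^\dagger\bz)]$ and $X_q=\int d^2y\,g_v(y)e^{2i\mathrm{Re}(q^*y)}\rho_y$. Gaussian integration gives
\begin{equation}
\Tr[X_qW(\bz')]=e^{-\bz'^\dagger\bV\bz'-v|q|^2-2v\mathrm{Re}(q^*\bk^T\bz')},
\end{equation}
while the characteristic function of the purification is
\begin{align}
&\Tr[P^{1/2}W(\bz)P^{1/2}W(\bz')]\nonumber\\
&\qquad=e^{-\bz^\dagger\bV\bz-\bz'^\dagger\bV\bz'-2\mathrm{Re}(\bz^\dagger\tilde\bV\bz')}.
\end{align}
Choosing $\bz=vq\tilde\bV^{-1}\bk$ shows that $X_q=e^{-\varkappa|q|^2}P^{1/2}W(\bz)P^{1/2}$. By Poisson summation, the left-hand side of Eq.~(\ref{sample}) is the sum of the $X_q$ over $q\in(\pi/\Delta)\mathbb{Z}[i]$, up to phases. Since $W$ is unitary, Eq.~(\ref{sample}) follows.

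We use this bound twice. Applied to Eq.~(\ref{fixed}), with $v=uv_B$, it gives Eq.~(\ref{cert}) for Bob's lattice with
\begin{equation}
\Gamma=\vartheta_B/\Delta^2,\qquad\vartheta_B:=\vartheta(\varkappa/\Delta^2), \label{thB}
\end{equation}
where $\varkappa\to\frac12+\nu$ as $s\to0$. Applied to the single-mode thermal state $M_y$, up to a displacement, it gives
\begin{equation}
\sum_{x\in\delta\mathbb{Z}[i]}\frac{\delta^2}{\pi}w(x,y)|x^*\rangle\langle x^*|\le\vartheta_AM_y, \label{thA}
\end{equation}
with $\vartheta_A:=\vartheta[1/(2\delta^2(1+F_{11}))]$. Both factors approach $1$ very quickly, since $\vartheta(t)\simeq1+4e^{-\pi^2t}$.

\subsection{Composable key length}\label{keysec}

Fix $s$ and a solution of Eq.~(\ref{star}) with $F_{11}>0$ and $\bS_u^{-1}+\bF>0$. With $v_A=1/(1-\gamma^2)$, define the score
\begin{equation}
\Lambda(x,l)=\sum_{i=1}^N\ln\left[\frac{w(x_i,l_i)}{\vartheta_A\vartheta_B^u\Delta^{2s}}\,\frac{\delta^2g_{v_A}(x_i)}{p(x_i)}\right].
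\end{equation}
For continuous modulation, $p$ is a density and we omit $\delta^2$ and $\vartheta_A$. Our main result is the following. \emph{If Alice always announces either $\ell=0$ or a length}
\begin{equation}
\ell\le\frac{\Lambda(x,\hat l)-\ln(1/\es)}{s\ln2}-|c|, \label{key}
\end{equation}
\emph{then the protocol is $(\varepsilon_{\text{cor}}+\es)$-secure against all coherent attacks, for every $N$.}

The proof has two steps. First we bound Eve's weighted state. Let $\psi$ result from her isometry acting on $N$ two-mode squeezed vacua $\propto\sum_j\gamma^j|j,j\rangle$. Heterodyning Alice's half with $|x^*\rangle\langle x^*|/\pi$ has outcome density $g_{v_A}(x)$ and prepares $|\gamma x\rangle$. Hence Eve's subnormalized state for the data $(x,l)$ is
\begin{equation}
\omega(x,l)=\frac{p(x)}{g_{v_A}(x)}\int dt\,\Tr_{AB}\Big[\Big(\frac{|x^*\rangle\langle x^*|}{\pi^N}\otimes\Theta_l\Big)\psi_t\Big].
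\end{equation}
Here products over the $N$ uses are understood, $t$ runs over the central cell of volume $\Delta^{2N}$, and $\psi_t$ is $\psi$ with Bob's modes displaced by $-t$. All the $\psi_t$ have the same marginal $\sigma$ on $E$.

Put $\Omega_l=\sum_xe^{\Lambda(x,l)}\omega(x,l)$. By Eq.~(\ref{thA}),
\begin{equation}
\Omega_l\le(\vartheta_B^u\Delta^{2s})^{-N}\int dt\,\Tr_{AB}(K_l\psi_t).
\end{equation}
The triangle inequality and Eqs.~(\ref{eve}) and~(\ref{thB}) then give
\begin{equation}
\|\Omega\|\le(\vartheta_B^u\Delta^{2s})^{-N}\Delta^{2N}(\vartheta_B/\Delta^2)^{uN}=1. \label{one}
\end{equation}

The second step is privacy amplification. Accepted runs with $\hat l\neq l$ add at most $\varepsilon_{\text{cor}}$ to the trace distance. For the other runs, fix the seeds used before privacy amplification and let
\begin{equation}
\omega^c_l=\sum_x\Pr(c,\hat l=l\,|\,x,l)\,\omega(x,l).
\end{equation}
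Let $\Omega^c_l$ be the same sum with the extra factor $e^{\Lambda(x,l)}$, so that $\sum_c\Omega^c\le\Omega$.

Dupuis' theorem~\cite{Dupuis}, valid for $1<\alpha\le2$, states that hashing $\omega^c$ to $\ell_c$ bits leaves an average trace distance from the ideal state of at most $2^{2u-2}2^{s\ell_c}\|\omega^c\|$. It is proven for finite-dimensional $E$. It extends to our case by projecting $E$ on finitely many eigenvectors of $\sigma$, which does not increase the norm, and taking the limit.

For $\ell_c>0$, Eq.~(\ref{key}) gives $2^{s\ell_c}\omega^c\le\es2^{-s|c|}\Omega^c$. By H\"older's inequality, the total distance is at most
\begin{equation}
\es\Big(\sum_c2^{-|c|}\Big)^{s}\Big(\sum_c\|\Omega^c\|^\alpha\Big)^{u}\le\es\|\Omega\|\le\es .
\end{equation}
We used Kraft's inequality, the bound $\Tr X^\alpha+\Tr Y^\alpha\le\Tr(X+Y)^\alpha$ for $X,Y\ge0$, and Eq.~(\ref{one}). This completes the proof.

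\section{Finite-size correction and its optimality}\label{S3}

\subsection{Second-order rate}

Let us evaluate Eq.~(\ref{key}) on the reference channel with ideal modulation. We take $\Delta=o(N^{-1/2})$ and a range wide enough for overflows to be negligible. The quantity $L=[\Lambda-\ln(1/\es)]/s$ is the number of secret nats before subtracting the discussion. For $\gamma=\gamma_0$ and $s$ of order $N^{-1/2}$, its mean is
\begin{equation}
\langle L\rangle=N[r(s)-\ln\Delta^2]-\frac{\ln(1/\es)}{s}+o(\sqrt N),
\end{equation}
where $r(s)=[\mathcal{L}(\bF(s),s)-\Tr\bF(s)\bS]/s$.

To expand $r(s)$, let $\rho_{yE}$ be the state of Bob's outcome and Eve in one use, and define
\begin{equation}
\iota=\ln\rho_{yE}-\ln\rho_E,\qquad f=-\zeta^\dagger\bF_1\zeta,
\end{equation}
so that $\langle\iota\rangle=-h$. Logarithms are taken on the support. Put $O=f-\ln\rho_E$, and let $\tau_s$ be the normalized state of $yE$ obtained from $e^{sO/2}\rho_{xyE}e^{sO/2}$. It is Gaussian and, for $\bF=s\bF_1$, has the spectrum of the normalized family $B_y$. Therefore
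\begin{equation}
\mathcal{L}(s\bF_1,s)=-\ln\langle e^{sO}\rangle+sS_\alpha(\tau_s),
\end{equation}
where $S_\alpha$ is the R\'{e}nyi entropy. All terms are analytic in $s$ by Eq.~(\ref{calL}), and
\begin{align}
\ln\langle e^{sO}\rangle={}&s\langle O\rangle+\tfrac{s^2}{2}\Var O+O(s^3),\\
S_\alpha(\tau_s)={}&-\langle\ln\rho_{yE}\rangle-s\Cov(O,\ln\rho_{yE})\nonumber\\
&-\tfrac s2\Var(\ln\rho_{yE})+O(s^2),
\end{align}
with symmetrized covariances. Adding the two,
\begin{equation}
\mathcal{L}(s\bF_1,s)=s(h+\Tr\bF_1\bS)-\tfrac{s^2}{2}\Var(f+\iota)+O(s^3). \label{Lexp}
\end{equation}
The $s^2$ term of $\bF(s)$ cancels in $r(s)$ at this order, because $\mathcal{L}(\bF,0)=\Tr\bF\bS+O(\bF^2)$. We obtain
\begin{equation}
r(s)=h-\tfrac s2\Var(f+\iota)+O(s^2). \label{rexp}
\end{equation}

The matrix $\bF_1$ has a simple meaning. As $\Delta\to0$, Eq.~(\ref{schur}) says that $P$ maximizes $\int d^2y\Tr(\rho^{u/2}K_y\rho^{u/2})^\alpha$ over all states $\rho$. In particular, at fixed $\bF(s)$, the function $\mathcal{L}$ is stationary under changes of $\bV$. The first order of Eq.~(\ref{Lexp}) then gives
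\begin{equation}
dh=-\Tr(\bF_1\,d\bV). \label{grad}
\end{equation}

We can still optimize the scale $\gamma$ without changing the states that Alice sends. Take $\gamma=\gamma_0/(1+s\lambda)$, so that her variable is multiplied by $1+s\lambda$. Up to $O(s^3)$, the mean score per use changes by $-2s^2\lambda(\bF_1\bS)_{11}$ from the weight $w$, and by $-2s^2\lambda^2\Sigma_{11}^2$ from the ratio $g_{v_A}/p$. The best $\lambda$ replaces the variance in Eq.~(\ref{rexp}) by
\begin{equation}
\mathcal{V}:=\Var(f+\iota)-\frac{(\bF_1\bS)_{11}^2}{\Sigma_{11}^2}. \label{disp}
\end{equation}
Since $f+\iota$ is quadratic, $\mathcal{V}$ follows from Wick's theorem.

For $\mathcal{V}>0$, the choice $s=\sqrt{2\ln(1/\es)/(N\mathcal{V})}$ gives
\begin{equation}
\langle L\rangle=N(h-\ln\Delta^2)-\sqrt{2N\mathcal{V}\ln(1/\es)}+o(\sqrt N). \label{ach}
\end{equation}
As in Refs.~\cite{Pir,PP}, error correction costs $N[H(l)-\beta I]$ nats, where $H(l)=\ln(\pi e\Sigma_{22}/\Delta^2)+O(\Delta^2)$. The resolution $\Delta$ cancels. Leaving aside decoding failures, the mean rate against coherent attacks is
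\begin{equation}
R\ge R_{\text{asy}}-\frac{1}{\ln2}\sqrt{\frac{2\mathcal{V}\ln(1/\es)}{N}}-o(N^{-1/2}). \label{rate}
\end{equation}

For the converse we need a second expression for $\mathcal{V}$. Filter $P$ into $e^{\phi a^\dagger a/2}Pe^{\phi a^\dagger a/2}$ and normalize. To first order in $\phi$, this reweights $\rho_{yE}$ by $e^{\phi|x|^2}$, so $dh/d\phi=-\Cov(\iota,|x|^2)$. Also, with $\bm{\Pi}=\mathrm{diag}(1,0)$, we have $d\bV/d\phi=\bS\bm{\Pi}\bS-\frac12\{\bm{\Pi},\bS\}$. Eq.~(\ref{grad}) then gives $dh/d\phi=\Cov(f,|x|^2)+(\bF_1\bS)_{11}$. Hence $\Cov(f+\iota,|x|^2)=-(\bF_1\bS)_{11}$. Since $\Var|x|^2=\Sigma_{11}^2$, we get
\begin{equation}
\mathcal{V}=\min_\phi\Var(f+\iota+\phi|x|^2). \label{disp2}
\end{equation}

\subsection{Closed form for an untrusted receiver}

Let $\nu=0$. With $\varpi=\sqrt{(\Tr\bV)^2-4V_{12}^2}$, the normal modes $d_1,d_2$ of $P$ have $m_{1,2}=\frac12[\varpi-1\pm(V_{11}-V_{22})]$ photons. Bob's mode is $b=\sqrt{1+\kappa}\,d_2+\sqrt\kappa\,d_1^\dagger$, with $\kappa=(\Tr\bV-\varpi)/(2\varpi)$. Given $y$, Alice's mode has $m_3=\mathbf{n}^T\bS\mathbf{n}-1$ thermal photons, where $\mathbf{n}=(1,-\Sigma_{12}/\Sigma_{22})^T$.

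Set $\omega_j=\ln(1+1/m_j)$. Up to a constant, $-\ln P=\xi^\dagger\mathbf{H}\xi$, where
\begin{gather}
H_{jj}=\omega_j+\kappa(\omega_1+\omega_2),\\
H_{12}=-\sqrt{\kappa(1+\kappa)}\,(\omega_1+\omega_2).
\end{gather}
Differentiating $h=\ln(\pi e\Sigma_{22})+S(A|y)-S(AB)$ in Eq.~(\ref{grad}) gives
\begin{equation}
\bF_1=\mathbf{H}-\omega_3\mathbf{n}\mathbf{n}^T-\mathrm{diag}(0,1/\Sigma_{22}). \label{F1}
\end{equation}

To compute the variance, realize the two heterodynes with vacuum ancillas, $x=a^\dagger+a_0$ and $y=b+b_0^\dagger$. By purity, $\iota$ acts on the global state as $\ln\rho_{yA}-\ln P$. Eq.~(\ref{F1}) says that the average of $f+\ln\rho_{yA}$ over the ancillas is $\ln P$ plus a constant. The centered operator $f+\iota$ therefore creates only two orthogonal components. The first has $a_0$ empty and one photon in $b_0$, and equals $[\ln P,b^\dagger]|\psi\rangle$. The second has one photon in $a_0$, and squared norm $\langle|(\bF_1\zeta)_1|^2\rangle$. Thus
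\begin{align}
\mathcal{V}={}&(1+\kappa)(1+m_2)\omega_2^2+\kappa m_1\omega_1^2\nonumber\\
&+(\bF_1\bS\bF_1)_{11}-(\bF_1\bS)_{11}^2/\Sigma_{11}^2 . \label{closed}
\end{align}
This is positive, because the second line is nonnegative by the Cauchy-Schwarz inequality and $\Sigma_{11}>1$.

\subsection{Converse}

We return to general $\nu$, with $\mathcal{V}>0$, ideal modulation and $\Delta=o(N^{-1/2})$. An \emph{extraction rule} of length $L$ consists of an acceptance event $\mathcal{A}$, depending on all the data $(x,l)$, and a key, which is a function of $l$ with $e^L$ values. Both may depend on public randomness. The rule is $\varepsilon$-secret if the subnormalized accepted state is within trace distance $\varepsilon$ of one with a uniform key independent of Eve. Any proof that bounds the entropy of Bob's string, and then subtracts the leakage, certifies such a rule.

\emph{Suppose that a sequence of rules accepts with probability at least $p_0>0$ on the reference channel, and is $\varepsilon$-secret against all collective Gaussian attacks. Then, for all sufficiently small $\varepsilon$,}
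\begin{equation}
\liminf_{N\to\infty}\frac{N(h-\ln\Delta^2)-L}{\sqrt N}\ge\sqrt{2\mathcal{V}\ln(1/\varepsilon)}-C, \label{conv}
\end{equation}
\emph{where $C$ depends only on $\bV$, $\nu$ and $p_0$.}

Sec.~\ref{keysec} attains this bound against coherent attacks, up to the value of $C$. It suffices to accept when the score exceeds a threshold and to use Eq.~(\ref{ach}), since $\Lambda/s$ fluctuates by $O(\sqrt N)$ with a constant independent of $\varepsilon$. In the proof of Eq.~(\ref{conv}) below, the constants $C_j$ depend only on $\bV$, $\nu$ and $p_0$.

\subsubsection{The attack}

The mean of $\iota$ given the data has the form $\text{const}+\zeta^\dagger\mathbf{G}\zeta$. Let $q^2$ be its average conditional variance. With the optimal $\phi$ of Eq.~(\ref{disp2}), put $\mathbf{A}=\bF_1-\mathbf{G}-\phi\bm{\Pi}$. Then
\begin{equation}
\mathcal{V}=\mathcal{V}_c+q^2,\quad\mathcal{V}_c=\Tr(\mathbf{A}\bS)^2,\quad(\bS\mathbf{A}\bS)_{11}=0,
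\end{equation}
where the last equality is the optimality of $\phi$. For $\lambda\ge0$, let Eve produce the CM $\bV+\lambda\bS\mathbf{A}\bS/\sqrt N$ in each use. Alice's marginal is unchanged, so for large $N$ this is a thermal-loss channel with shifted parameters.

Let $\mathbf{D}=N^{-1/2}\sum_i(\zeta_i\zeta_i^\dagger-\bS)$. Call the data typical if $\|\mathbf{D}\|\le C_0$ and $\max_i|\zeta_i|\le\ln N$. Choose $C_0$ so that typical and accepted data have probability at least $p_0/2$ on the reference channel. On typical data, the log-likelihood ratio of the attack to the reference is $\lambda\Tr\mathbf{A}\mathbf{D}-\lambda^2\mathcal{V}_c/2+o(1)$. Under the attack, typical and accepted data therefore have probability at least
\begin{equation}
\tfrac{p_0}{2}\exp[-\lambda^2\mathcal{V}_c/2-C_1\lambda-o(1)]. \label{pacc}
\end{equation}

\subsubsection{Eve's fluctuations}

For the attacked states, let $X=\sum_i\ln\rho_{y_iE}$ and $Y=\sum_i\ln\rho_E$. If $\nu=0$, the state $\rho_{yE}$ is not faithful, and we build $X$ from the state with $\nu=1/N$ instead. This has the same marginal $\rho_E$. The coefficients of $X$ are then $O(\ln N)$, and the conditional moments used below change by $o(N^{-1/2})$ per use.

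With $Y_0=N\langle\ln\rho_E\rangle$, define
\begin{equation}
\tilde Y=\frac{Y-Y_0}{\sqrt N},\qquad\tilde X=\frac{X-Y_0+Nh}{\sqrt N}.
\end{equation}
Given typical data, both have bounded means. By Eq.~(\ref{grad}), the mean of $\tilde X-\tilde Y$ is
\begin{align}
&\lambda\Tr[(\bF_1-\mathbf{G})\bS\mathbf{A}\bS]+\Tr\mathbf{G}\mathbf{D}+o(1)\nonumber\\
&\qquad\ge\lambda\mathcal{V}_c-C_2 .
\end{align}

Eve's conditional state is a product of displaced Gaussian states. As in the quantum central limit theorem~\cite{JPP}, we expand $\langle e^{it_1\tilde Y}e^{it_2\tilde X}e^{it_3\tilde Y}\rangle$ to second order in each factor. The remainder is $N^{-1/2}$ times a power of $\ln N$. The conditional variances, covariance and mean commutator in use $i$ are affine in $\zeta_i\zeta_i^\dagger$, so their empirical averages converge to their expectations. For the commutator this expectation is $\Tr\rho_{yE}[\ln\rho_{yE},\ln\rho_E]=0$.

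Hence, uniformly over typical data, the expression approaches the characteristic function of two \emph{commuting} Gaussian variables, whose difference has variance $q^2$. By Fourier transform, the same approximation holds for ordered products of smooth, compactly supported functions of $\tilde Y$, $\tilde X$ and $\tilde Y$.

\subsubsection{The distinguisher}

Choose smooth real functions $\Upsilon_j$ supported in $[j-1,j+1]$, with $\sum_{j\in\mathbb{Z}}\Upsilon_j^2=1$. Choose a smooth step $0\le\Xi\le1$ that vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $t\ge0$, define the test
\begin{equation}
\mathcal{T}_y=\sum_j\Upsilon_j(\tilde Y)\,\Xi(\tilde X-j-t-1)\,\Upsilon_j(\tilde Y)\le1 .
\end{equation}
From $\Xi(z)\le e^{\sqrt Nz}$ and $\int dy\,e^X=e^Y$, we get $\int dy\,\mathcal{T}_y\le e^{Nh-t\sqrt N}$. By the limit above, the test passes on typical data with probability at least $p_t-o(1)$, where
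\begin{equation}
p_t=\Pr(qZ\ge t+3+C_2-\lambda\mathcal{V}_c)
\end{equation}
and $Z$ is a standard normal variable.

Let $\mathcal{T}_l$ be the average of $\mathcal{T}_y$ over the cell of $l$. Moving $y$ within a cell displaces Eve's state by $O(\Delta\sqrt N)=o(1)$, so the passing probability obeys the same bound. Moreover,
\begin{equation}
\sum_l\mathcal{T}_l\le e^{L_t},\qquad L_t=N(h-\ln\Delta^2)-t\sqrt N .
\end{equation}

Suppose that $L\ge L_t+\sqrt N$ for infinitely many $N$, and set $\epsilon_N=e^{-\sqrt N/2}$. For each key value $k$, sum $\mathcal{T}_l$ over the strings with that key. Let $\Pi_k$ project on the eigenvalues of this sum that exceed $\epsilon_N$. Then $\mathcal{T}_l\le2\Pi_k+2\epsilon_N$ for those strings, and $\sum_k\Pi_k\le e^{L_t}/\epsilon_N$.

The distinguisher reads the key $k$ and measures $\Pi_k$ on $E$. An ideal key passes with probability at most $e^{L_t-L}/\epsilon_N\le\epsilon_N$. For the real key we use Eq.~(\ref{pacc}). Letting $N\to\infty$,
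\begin{equation}
\varepsilon\ge\tfrac{p_0}{4}\,e^{-\lambda^2\mathcal{V}_c/2-C_1\lambda}\,p_t .
\end{equation}

Take $\lambda=(t+3+C_2)/\mathcal{V}$. Then $p_t\ge\Pr(Z\ge\lambda q)\ge e^{-(\lambda q+1)^2/2}/\sqrt{2\pi}$, so that
\begin{equation}
\ln(1/\varepsilon)\le\lambda^2\mathcal{V}/2+C_3(\lambda+1).
\end{equation}
This forces $t\ge\sqrt{2\mathcal{V}\ln(1/\varepsilon)}-C_4$. For any smaller $t\ge0$, we must therefore have $L<L_t+\sqrt N$ for all large $N$, which proves Eq.~(\ref{conv}).

\subsection{Comparison with previous rates}

Table~\ref{T2} evaluates Eq.~(\ref{closed}) at two operating points. The figures below are leading-order values obtained directly from the formulas. The exact length of a given block is that of Eq.~(\ref{key}).

\begin{table}[t]
\begin{tabular}{|l|c|c|}\hline
& Ref.~\cite{Lev26}, 10 km & Ref.~\cite{Pir}, 3 dB\\\hline\hline
$\bar n_T$ & $1$ & $4.5$\\\hline
$\eta$ & $0.631$ & $0.5$\\\hline
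$\bar n_0$ & $0.003155$ & $0.0074$\\\hline
$m_1$ & $0.3705$ & $2.255$\\\hline
$m_2$ & $0.004604$ & $0.01250$\\\hline
$m_3$ & $0.2278$ & $0.7010$\\\hline
$\kappa$ & $0.4578$ & $0.6870$\\\hline
$\mathcal{V}$ & $61.5$ & $50.7$\\\hline
\end{tabular}
\caption{Two operating points with an untrusted receiver.}\label{T2}
\end{table}

The first point is the benchmark of Ref.~\cite{Lev26}, with $N=10^8$ and $\varepsilon=10^{-10}$. Its finite-size deductions total $3.07\times10^{-2}$ bits per use, or $12\%$ of the asymptotic rate. With $\es=\varepsilon/2$, Eq.~(\ref{rate}) deducts $7.8\times10^{-3}$ bits per use, or $3\%$.

That work has a fixed key length and an honest rejection probability below $10^{-6}$. To match this, we place our threshold $4.75$ standard deviations below the mean score, using the normal approximation with $\Var f\simeq50.4$. The total deduction becomes $1.27\times10^{-2}$ bits per use. Our deduction equals that of Ref.~\cite{Lev26} with blocks about $15$ times shorter for variable-length keys, and $6$ times shorter for fixed-length keys. Asymptotically the gap grows, since there is no factor $\sqrt{\ln N}$.

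The optimal order here is $s\simeq9\times10^{-5}$, so higher-order terms are small. Even at $s=10^{-2}$, Eq.~(\ref{star}) gives $(F_{11},F_{12},F_{22})\simeq(0.0285,-0.0456,0.0743)$ and $h-r(s)\simeq0.323$, against $0.308$ from Eq.~(\ref{rexp}). Finite precision is also inexpensive. A Gaussian-shaped $33\times33$ constellation with $\delta=0.4$ and a $12$-bit converter with $\Delta=0.004$ together cost less than $10^{-4}$ bits per use. The main contribution is the rounding noise $\Delta^2/6$.

The second point uses the parameters of Ref.~\cite{Pir}. There, the AEP term alone has coefficient $\Delta_{\text{aep}}\simeq169$ against collective Gaussian attacks and $350$ against coherent attacks. Ref.~\cite{PP} lowers the former to $96$ for the same alphabet. Parameter estimation adds a further penalty, and Ref.~\cite{Pir} sacrifices $10\%$ or $25\%$ of the signals. At the same two values of $\varepsilon$, the \emph{entire} coefficient in Eq.~(\ref{rate}) is $68$ and $80$, against coherent attacks and with no signal sacrificed.

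\section{Free-space links with fading}\label{S4}

In a wireless link the transmissivity $\tau$ fluctuates and is tracked by pilot pulses. Ref.~\cite{Pir} degrades all post-selected data to the lowest transmissivity of a window. Our proof makes this step unnecessary.

Consider ideal modulation, and let the pilots produce a public record $j$, which assigns each use to one of finitely many bins. Given $j$, the parties choose a reference state and a weight for each use, with a common $s$. A discarded use is assigned the single operator $K=1$, which satisfies Eq.~(\ref{cert}) with $\Gamma=1$.

Eve may control the record. Her attack and the pilot measurements form an instrument, which splits $\psi$ into branches with probabilities $p_j$. Eq.~(\ref{cert}) holds for tensor products of different factors, and Eq.~(\ref{schur}) places no constraint on the state. Each branch thus contributes at most $p_j\es$ to the trace distance. Eq.~(\ref{key}) remains valid, and $j$ need not be counted in $|c|$.

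If the honest channel in each bin is its reference channel, we may sum Eq.~(\ref{rexp}) over the uses. The mean rate per signal is then
\begin{equation}
R\ge\overline{R_{\text{asy}}(\tau)}-\frac{1}{\ln2}\sqrt{\frac{2\,\overline{\Var(f+\iota)}\,\ln(1/\es)}{N}}-o(N^{-1/2}),
\end{equation}
where the bars average over the bins and discarded bins count as zero. The average rate of the fading link is therefore achievable against coherent attacks, at every trust level.

\section{Conclusions}\label{S5}

We have derived an explicit composable key length for the heterodyne protocol against coherent attacks. It holds for any block size, for trusted and untrusted receivers, and for finite-precision devices. Its finite-size correction is governed by one variance, which accounts for both parameter estimation and the fluctuations of Eve's information. The converse shows that this variance is optimal. To leading order in $\ln(1/\varepsilon)$, coherent attacks cost no more than collective Gaussian ones.

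Some questions remain open. The converse leaves a constant $C$ undetermined, and it concerns the randomness extractable from Bob's string rather than a joint optimization with error correction. Our constellation bound is useful only for fine lattices, so small alphabets still need numerical methods~\cite{Kamin,Navarro}. Finally, we have not treated randomly switched homodyne detection, nor the higher rates available when Eve is assumed to be passive~\cite{Pir}.

\end{document}
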